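\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple]{hyperref}
\usepackage{ytableau}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\fLb}{\mathfrak{L}^{(\beta)}}
\newcommand{\pib}{\pi^{(\beta)}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\SVT}{\mathrm{SVT}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title[A short proof of the rule for Lascoux polynomials]
{A short proof of the set-valued tableaux rule for Lascoux polynomials}
\author{Claude}
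\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that a Lascoux polynomial is the generating function of the set-valued tableaux whose right key is bounded by a given key. His proof builds a crystal structure on these tableaux. We give a short proof that uses no crystal operators. The bound on the right key is a bound on the lengths of decreasing chains, and such a chain contains at most one $i$ and at most one $i+1$. As a result, once all other numbers are fixed, the generating function factors into one-row generating functions. The recursion for Lascoux polynomials then reduces to the divided difference of a single monomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{S: Introduction}

This paper gives an elementary proof of Yu's tableau rule for Lascoux polynomials~\cite{Yu}. The Lascoux polynomial $\fLb_\alpha$ is indexed by a weak composition $\alpha$ and is defined recursively by operators $\pib_i$. The rule (Theorem~\ref{T: Main}) expresses it as a sum over the set $\SVT(\alpha)$ of set-valued tableaux with right key at most $\key(\alpha)$. Two classical formulas are special cases:
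\begin{enumerate}
\item[$\bullet$] the formula of Lascoux and Sch\"utzenberger for key polynomials~\cite{LS}, when $\beta=0$;
\item[$\bullet$] Buch's formula for Grassmannian stable Grothendieck polynomials~\cite{Buch}, when $(\alpha_1,\dots,\alpha_n)$ is weakly increasing and the later entries vanish.
\end{enumerate}
Neither formula is used below.

Here is the earlier work on the rule and its relatives.
\begin{enumerate}
\item[$\bullet$] Yu's proof~\cite{Yu} follows Kashiwara's treatment of Demazure crystals~\cite{K}. It computes the right key of a set-valued tableau by an action of words on sets. It then defines crystal operators and their square roots by a bracketing rule, and tracks the right key along double $i$-strings.
\item[$\bullet$] These operators have since grown into a theory of square root crystals, in which the bracketing rule becomes a tensor product rule. See Marberg and Scrimshaw~\cite{MS} and the references there.
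\item[$\bullet$] Buciumas, Scrimshaw and Weber~\cite{BSW} and Shimozono and Yu~\cite{SY} give formulas for $\fLb_\alpha$ that sum over other sets of tableaux.
\item[$\bullet$] Presnova and Smirnov~\cite{PS} give a formula in terms of cells of Gelfand--Zetlin polytopes. Smirnov~\cite{Smi} matches these cells with set-valued tableaux in the symmetric case.
\end{enumerate}
We know of no earlier proof of Yu's rule that avoids his operators.

Our argument has three steps. First, membership in $\SVT(\alpha)$ is a list of upper bounds on the lengths of decreasing chains. Second, suppose $\alpha_i>\alpha_{i+1}$. Fix the numbers other than $i$ and $i+1$, and fix the cells that meet $\{i,i+1\}$. The bounds for $s_i\alpha$ then do nothing but forbid descents at certain positions, so the generating function is a product of one-row factors. Third, passing from $s_i\alpha$ to $\alpha$ either changes nothing or replaces the last factor by a power of $x_i$. The operator $\pib_i$ restores that factor. No bracketing is needed, and we never define an operator on tableaux. In particular, we do not recover the crystal structure of~\cite{Yu}, which is a result of independent interest.

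Two of our ingredients come from elsewhere. Lapointe and Pena~\cite{LP} described the right key of a semistandard tableau by decreasing subwords. Lemma~\ref{L: key} is a counting form of their description, and we include a proof along the classical lines for Schensted's theorem~\cite{Sch}. Bounds of the same shape govern antidiagonals in the work of Knutson and Miller~\cite{KM}. The idea of fixing everything except $i$ and $i+1$ and factoring into rows goes back to Bender and Knuth~\cite{BK}. Wachs~\cite{W} combined it with divided differences for flagged tableaux, and Matsumura~\cite{Mat} and Fan and Guo~\cite{FG} did so for flagged set-valued tableaux. The new point is Lemma~\ref{L: descents}. It shows that a factorization exists under an arbitrary bound on the right key, provided that the factors are allowed to run across different rows of the tableau.

We collect definitions in \S\ref{S: Background}. In \S\ref{S: right key} we describe $\SVT(\alpha)$ by chains and state the rule. We prove it in \S\ref{S: proof}.

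\section{Background}
\label{S: Background}

\subsection{Lascoux polynomials}
Let $s_i$ exchange $x_i$ and $x_{i+1}$ in $\Z[\beta][x_1,x_2,\dots]$, and set
\[
\partial_i(f)=\frac{f-s_if}{x_i-x_{i+1}},
\qquad
\pib_i(f)=\partial_i\bigl(x_i(1+\beta x_{i+1})f\bigr).
\]
A \emph{weak composition} $\alpha=(\alpha_1,\alpha_2,\dots)$ is a finitely supported sequence of nonnegative integers. We write $\alpha^+$ for its decreasing rearrangement, and $s_i\alpha$ for the result of exchanging $\alpha_i$ and $\alpha_{i+1}$. The \emph{Lascoux polynomials}~\cite{Las} are determined by
\begin{equation}
\label{E: recursion}
\fLb_\alpha=x^\alpha \ \text{ if } \alpha=\alpha^+,
\qquad
\fLb_{s_i\alpha}=\pib_i(\fLb_\alpha) \ \text{ if } \alpha_i>\alpha_{i+1}.
\end{equation}

We need two facts about $\pib_i$, both immediate from its definition. If $s_if=f$, then $\pib_i(fh)=f\,\pib_i(h)$ and $\pib_i(f)=f$. Also, for $m\geq 1$,
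\begin{equation}
\label{E: one row}
\pib_i(x_i^m)=g_m:=\sum_{p+q=m}x_i^px_{i+1}^q
+\beta x_ix_{i+1}\sum_{p+q=m-1}x_i^px_{i+1}^q ,
\end{equation}
where $p,q\geq 0$. Note that $s_ig_m=g_m$.

\subsection{Tableaux}
Diagrams are drawn in English notation. In a \emph{semistandard Young tableau} (SSYT), rows increase weakly and columns increase strictly. The \emph{column order} on cells runs up the first column, then up the second column, and so on. Reading a SSYT $P$ in this order gives $\word(P)$. \emph{Knuth equivalence} of words is generated by
\begin{equation}
\label{E: Knuth}
u\,xzy\,v\sim u\,zxy\,v \quad (x\leq y<z),
\qquad
u\,yxz\,v\sim u\,yzx\,v \quad (x<y\leq z).
\end{equation}

A shape is \emph{antinormal} if it is a Young diagram rotated by $180^\circ$. For every SSYT $P$ there is a unique SSYT $P^\searrow$ of antinormal shape with $\word(P^\searrow)\sim\word(P)$; see~\cite{F}. Let $P$ have partition shape, and let $P_{\geq j}$ consist of its columns $j,j+1,\dots$. The \emph{right key} $K_+(P)$ is the tableau, of the same shape as $P$, whose column $j$ is the last column of $(P_{\geq j})^\searrow$.

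Finally, $\key(\alpha)$ is the SSYT of shape $\alpha^+$ whose column $j$ consists of the numbers $m$ with $\alpha_m\geq j$. Tableaux of equal shape are compared entry by entry.

\subsection{Set-valued tableaux}
A \emph{filling} $T$ of a Young diagram assigns a finite nonempty set $T(c)\subset\Z_{>0}$ to each cell $c$. Let $\cS(T)$ be the set of arrays obtained by choosing one number from each cell. We call $T$ \emph{column-strict} if all these arrays have strictly increasing columns. We call it a \emph{set-valued tableau} (SVT) if all of them are SSYT.

Let $\wt(T)_m$ be the number of cells containing $m$, and let $\ex(T)=\sum_c(|T(c)|-1)$. For a finite set $\cA$ of fillings, write
\[
F(\cA)=\sum_{T\in\cA}x^{\wt(T)}\beta^{\ex(T)}.
\]

\begin{defn}[\cite{Yu}]
The \emph{right key} $K_+(T)$ of a SVT $T$ is the entrywise maximum of the $K_+(P)$ for $P\in\cS(T)$. The set $\SVT(\alpha)$ consists of the SVT $T$ of shape $\alpha^+$ with $K_+(T)\leq\key(\alpha)$.
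\end{defn}

Thus a SVT $T$ of shape $\alpha^+$ lies in $\SVT(\alpha)$ exactly when $K_+(P)\leq\key(\alpha)$ for all $P\in\cS(T)$.

\section{Right keys and chains}
\label{S: right key}

This section replaces the bound on the right key by bounds on chains, and then states the rule.

\begin{defn}
A \emph{chain} in a filling is a strictly decreasing sequence of numbers, taken from distinct cells in the column order. It is a \emph{$(j,k)$-chain} if its cells lie in columns $\geq j$ and its numbers are $\geq k$. For a weak composition $\alpha$ and $j,k\geq 1$, put
\[
r_\alpha(j,k)=\#\{m\geq k:\alpha_m\geq j\}.
\]
A filling satisfies \emph{condition $R_\alpha(k)$} if, for every $j$, all its $(j,k)$-chains have length at most $r_\alpha(j,k)$.
\end{defn}

\begin{lemma}[cf.~\cite{LP}]
\label{L: key}
Let $P$ be a SSYT of partition shape. The greatest length of a $(j,k)$-chain in $P$ is the number of entries $\geq k$ in column $j$ of $K_+(P)$.
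\end{lemma}

\begin{proof}
For a word $w$, let $d_k(w)$ be the greatest length of a strictly decreasing subword with letters $\geq k$. We first check that the relations~\eqref{E: Knuth} preserve $d_k$. Each of them turns an adjacent pair $xz$ with $x<z$ into $zx$. So the only decreasing subwords to consider are those of the right-hand word that use both $z$ and $x$. Such a subword cannot use $y$. Replace $zx$ by $zy$ for the first relation, and by $yx$ for the second. This gives a decreasing subword of the left-hand word, of the same length and with letters $\geq k$.

Hence the length we want is $d_k(\word(P_{\geq j}))=d_k(\word(Q))$, where $Q=(P_{\geq j})^\searrow$. A strictly decreasing subword of $\word(Q)$ meets each row of $Q$ at most once. Every row of $Q$ ends in the last column, where it has its largest entry. So $d_k(\word(Q))$ is at most the number of entries $\geq k$ in the last column. These entries form a decreasing subword, so equality holds.
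\end{proof}

The next statement concerns column-strict fillings. No condition on rows is assumed, because the chain bounds imply it.

\begin{prop}
\label{P: chains}
A column-strict filling $T$ of shape $\alpha^+$ lies in $\SVT(\alpha)$ if and only if it satisfies $R_\alpha(k)$ for all $k\geq 1$.
\end{prop}

\begin{proof}
Suppose that $T$ is not a SVT. Then in some row, a number $a$ in column $j$ exceeds a number $b$ in column $j+1$. Go up column $j$ from the bottom to $a$, then up column $j+1$ from $b$ to the top, taking one number from each cell. The length of this chain exceeds the height $r_\alpha(j,1)$ of column $j$, so $R_\alpha(1)$ fails.

We may therefore assume that $T$ is a SVT. Its chains are exactly the chains of the tableaux $P\in\cS(T)$. Two increasing columns $A,B$ of equal height satisfy $A\leq B$ if and only if, for every $k$, the column $A$ has at most as many entries $\geq k$ as $B$. Column $j$ of $\key(\alpha)$ has $r_\alpha(j,k)$ entries $\geq k$. So by Lemma~\ref{L: key}, we have $K_+(P)\leq\key(\alpha)$ if and only if $P$ satisfies every $R_\alpha(k)$.
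\end{proof}

Since $r_\alpha(1,k)=0$ for large $k$, the set $\SVT(\alpha)$ is finite.

\begin{exa}
Let $\alpha=(1,0,2)$, so that $r_\alpha(1,2)=1$. Of the two SVT
\[
\begin{ytableau}
1 & 23\\
2
\end{ytableau}
\qquad\qquad
\begin{ytableau}
1 & 23\\
3
\end{ytableau}
\]
the first lies in $\SVT(\alpha)$. The second does not, because it contains the $(1,2)$-chain $3>2$.
\end{exa}

We can now state the rule.

\begin{thm}[Yu~\cite{Yu}]
\label{T: Main}
For every weak composition $\alpha$,
\[
\fLb_\alpha=\sum_{T\in\SVT(\alpha)}x^{\wt(T)}\beta^{\ex(T)}.
\]
\end{thm}

\section{Factoring into rows}
\label{S: proof}

Fix $\alpha$ and $i$ with $\alpha_i>\alpha_{i+1}$, and put $\gamma=s_i\alpha$. All fillings in this section are column-strict and have shape $\alpha^+$. Our goal is to show that $\pib_i$ sends $F(\SVT(\alpha))$ to $F(\SVT(\gamma))$. We begin by comparing the two sets.

\begin{lemma}
\label{L: drop}
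A filling lies in $\SVT(\gamma)$ if and only if it satisfies $R_\alpha(k)$ for all $k\neq i+1$. Consequently, $\SVT(\alpha)$ is the set of members of $\SVT(\gamma)$ that satisfy $R_\alpha(i+1)$.
\end{lemma}

\begin{proof}
For $k\neq i+1$ we have $r_\alpha(j,k)=r_\gamma(j,k)$. By Proposition~\ref{P: chains}, it suffices to deduce $R_\gamma(i+1)$ from $R_\gamma(i)$ and $R_\gamma(i+2)$. Take a $(j,i+1)$-chain. If $j\leq\gamma_{i+1}$, then $r_\gamma(j,i+1)=r_\gamma(j,i+2)+1$, and deleting the term $i+1$, if there is one, leaves a $(j,i+2)$-chain. If $j>\gamma_{i+1}$, then also $j>\gamma_i$. So $r_\gamma(j,i+1)=r_\gamma(j,i)$, and our chain is a $(j,i)$-chain.
\end{proof}

\subsection{Classes and descents}

\begin{defn}
A cell of a filling is \emph{active} if it contains $i$ or $i+1$. Two fillings are in the same \emph{class} if they have the same active cells and they agree after all copies of $i$ and $i+1$ are erased.
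\end{defn}

Fix a class $\cC$ that meets $\SVT(\gamma)$, and write
\[
\cC_\gamma=\cC\cap\SVT(\gamma),\qquad \cC_\alpha=\cC\cap\SVT(\alpha).
\]
Let $c_1,\dots,c_N$ be the active cells in the column order. A filling $T\in\cC$ is determined by the nonempty sets
\[
X_t(T)=T(c_t)\cap\{i,i+1\},\qquad 1\leq t\leq N.
\]
We say that $T$ has a \emph{descent} at $t<N$ if $i+1\in X_t(T)$ and $i\in X_{t+1}(T)$. Let $D$ be the set of positions at which at least one member of $\cC_\gamma$ has a descent.

\begin{lemma}
\label{L: descents}
A filling $T\in\cC$ lies in $\cC_\gamma$ if and only if all its descents lie in $D$.
\end{lemma}

\begin{proof}
One direction is the definition of $D$. Conversely, suppose that all descents of $T$ lie in $D$, and take a $(j,k)$-chain in $T$ with $k\neq i+1$. By Lemma~\ref{L: drop}, it suffices to find a $(j,k)$-chain of the same length in some member of $\cC_\gamma$.

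If the chain uses neither $i$ nor $i+1$, it is a chain in every member of $\cC_\gamma$. Otherwise $k\leq i$, and there are two cases.
\begin{enumerate}
\item[$\bullet$] The chain uses only one of $i$ and $i+1$, in the cell $c_t$. Take any $T'\in\cC_\gamma$, and replace this term by an element of $X_t(T')$.
\item[$\bullet$] The chain uses $i+1$ in $c_p$ and $i$ in $c_q$. Then $p<q$, and these terms are consecutive in the chain. Take the largest $t$ with $p\leq t<q$ and $i+1\in X_t(T)$. Then $i\in X_{t+1}(T)$, so $t\in D$. Choose $T'\in\cC_\gamma$ with a descent at $t$, and move the two terms to $c_t$ and $c_{t+1}$.
\end{enumerate}
In both cases the result is a $(j,k)$-chain in $T'$ of the same length.
\end{proof}

We now read off $F(\cC_\gamma)$. A column contains at most two active cells. If it contains two, they are $c_t$ and $c_{t+1}$ for some $t$, and column-strictness forces $X_t=\{i+1\}$ and $X_{t+1}=\{i\}$. Call such cells \emph{frozen}, and call the other active cells \emph{free}. A free cell is the only active cell of its column. Hence the members of $\cC$ are obtained by choosing, independently for each free cell, any nonempty $X_t\subseteq\{i,i+1\}$.

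Suppose that $c_t$ or $c_{t+1}$ is frozen. If they form a frozen pair, then $t$ is always a descent, and so $t\in D$. If they do not, then $X_t=\{i\}$ or $X_{t+1}=\{i+1\}$ throughout $\cC$, and $t$ is never a descent. Thus Lemma~\ref{L: descents} imposes a condition only at those $t\notin D$ for which $c_t$ and $c_{t+1}$ are both free. Link $c_t$ to $c_{t+1}$ for every such $t$. This divides the free cells into \emph{blocks}. Let $m_1,\dots,m_b$ be their sizes, in the column order.

The members of $\cC_\gamma$ are now obtained by filling the blocks independently, with no descent inside any block. On a block of size $m$, this means that the sets $X_t$ read
\begin{equation}
\label{E: rows}
\underbrace{\{i\}\cdots\{i\}}_{p}\,\underbrace{\{i+1\}\cdots\{i+1\}}_{q}
\qquad\text{or}\qquad
\underbrace{\{i\}\cdots\{i\}}_{p}\,\{i,i+1\}\,\underbrace{\{i+1\}\cdots\{i+1\}}_{q},
\end{equation}
with $p+q=m$ or $p+q=m-1$ respectively. The set $\{i,i+1\}$ raises $\ex$ by one, so these sequences give exactly the terms of $g_m$ in~\eqref{E: one row}. Therefore
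\begin{equation}
\label{E: product}
F(\cC_\gamma)=M\,g_{m_1}\cdots g_{m_b},
\end{equation}
where $M$ is the monomial $x^{\wt(T)}\beta^{\ex(T)}$ of the filling $T$ that has $X_t=\{i\}$ in all free cells, divided by $x_i^{m_1+\dots+m_b}$. The variables $x_i$ and $x_{i+1}$ enter $M$ only through a factor $x_ix_{i+1}$ for each frozen pair, so $s_iM=M$.

\subsection{The last active cell}

The next lemma takes the place of the string property used in~\cite{K,Yu}.

\begin{lemma}
\label{L: last}
Either $\cC_\alpha=\cC_\gamma$, or else $N\geq 1$, the cell $c_N$ is free, and
\[
\cC_\alpha=\{T\in\cC_\gamma: X_N(T)=\{i\}\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L: drop}, we must decide which $T\in\cC_\gamma$ satisfy $R_\alpha(i+1)$. A $(j,i+1)$-chain that avoids $i+1$ is a $(j,i+2)$-chain, so its length is at most $r_\alpha(j,i+2)\leq r_\alpha(j,i+1)$. Hence only chains ending in $i+1$ matter. In particular, $\cC_\alpha=\cC_\gamma$ if $N=0$. For $N\geq 1$ we make two observations.
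\begin{enumerate}
\item[$\bullet$] \emph{If $T\in\cC_\gamma$ and $X_N(T)=\{i\}$, then $T\in\cC_\alpha$.} Indeed, a $(j,i+1)$-chain of length $\ell$ ending in $i+1$ can be extended by the $i$ in $c_N$. So $\ell+1\leq r_\alpha(j,i)\leq r_\alpha(j,i+1)+1$.
\item[$\bullet$] \emph{If some $T'\in\cC_\alpha$ has $i+1\in X_N(T')$, then $\cC_\alpha=\cC_\gamma$.} Indeed, take any $T\in\cC_\gamma$ and any $(j,i+1)$-chain in $T$ ending in $i+1$. Moving its last term to $c_N$ gives a $(j,i+1)$-chain in $T'$, so its length is at most $r_\alpha(j,i+1)$.
\end{enumerate}
If $\cC_\alpha\neq\cC_\gamma$, the two observations give the stated description of $\cC_\alpha$. In that case $c_N$ is free, since a frozen $c_N$ has $X_N=\{i\}$ throughout $\cC$.
\end{proof}

\subsection{Proof of Theorem~\ref{T: Main}}

\begin{proof}
We verify that $F(\SVT(\alpha))$ satisfies both parts of~\eqref{E: recursion}.

First let $\alpha$ be a partition, and let $h_j$ be the height of column $j$. Then $r_\alpha(j,k)=\max(0,h_j-k+1)$. Taking $k=h_j+1$ in Proposition~\ref{P: chains} shows that column $j$ of any $T\in\SVT(\alpha)$ contains no number above $h_j$. Column-strictness then forces every cell in row $p$ to be $\{p\}$. This filling does lie in $\SVT(\alpha)$, because the terms of a $(j,k)$-chain in it are distinct numbers between $k$ and $h_j$. So $F(\SVT(\alpha))=x^\alpha$.

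Now let $\alpha_i>\alpha_{i+1}$ and $\gamma=s_i\alpha$. We claim that
\begin{equation}
\label{E: class}
\pib_i\bigl(F(\cC_\alpha)\bigr)=F(\cC_\gamma)
\end{equation}
for every class $\cC$ that meets $\SVT(\gamma)$. If $\cC_\alpha=\cC_\gamma$, this holds because~\eqref{E: product} is fixed by $s_i$. Otherwise, by Lemma~\ref{L: last}, $\cC_\alpha$ is obtained from $\cC_\gamma$ by requiring the last block to end in $\{i\}$. By~\eqref{E: rows}, that whole block then reads $\{i\}\cdots\{i\}$, so
\[
F(\cC_\alpha)=M\,g_{m_1}\cdots g_{m_{b-1}}\,x_i^{m_b}.
\]
All factors but the last are fixed by $s_i$, and $\pib_i(x_i^{m_b})=g_{m_b}$. This proves~\eqref{E: class}.

Since $\SVT(\alpha)\subseteq\SVT(\gamma)$, summing~\eqref{E: class} over these classes gives
\[
\pib_i\bigl(F(\SVT(\alpha))\bigr)=F(\SVT(s_i\alpha)).
\]
Every weak composition is reached from a partition by a sequence of such steps, so the theorem follows.
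\end{proof}

\begin{exa}
Take $\alpha=(1,2,0)$ and $i=2$, so that $\gamma=(1,0,2)$. Three classes meet $\SVT(\gamma)$. They are shown below, with a dot in each active cell.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\cC &
\begin{ytableau}
1 & \bullet\\
\bullet
\end{ytableau}
&
\begin{ytableau}
1 & 1\bullet\\
\bullet
\end{ytableau}
&
\begin{ytableau}
1 & 1\\
\bullet
\end{ytableau}
\\[9mm]
F(\cC_\alpha) & x_1\,x_2^2 & \beta x_1^2\,x_2^2 & x_1^2\,x_2\\[1mm]
F(\cC_\gamma) & x_1\,g_2 & \beta x_1^2\,g_2 & x_1^2\,g_1
\end{array}
\]
The two lines sum to $\fLb_{(1,2,0)}$ and $\fLb_{(1,0,2)}$. In the first two classes, the bound $r_\gamma(1,2)=1$ forbids a descent between the two active cells. These cells therefore form one block, although they lie in different rows.
\end{exa}

\end{document}
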